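\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\rank}{rank}

\title[Approximate Representability]{Approximate Representability of Round Matroids Omitting a Uniform Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every round matroid with no $U_{s,2s}$-minor and with a sufficiently large projective geometry minor is close to a matroid representable over a field with fewer than $2s$ elements: however the ground set is ordered, the greedy bases of the two matroids differ in a bounded number of elements. We deduce that every exponentially dense matroid with no $U_{a+1,b}$-minor has a comparably dense restriction that arises from a matroid representable over a finite field by at most $a-1$ elementary lifts. The number of lifts is best possible.
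\end{abstract}

\maketitle

\section{Introduction}

Each ordering of the ground set of a matroid determines a \emph{greedy basis}, consisting of the elements not spanned by their predecessors. For matroids $M$ and $N$ on a common ground set, let $d(M,N)$ be the largest size, over all orderings, of the symmetric difference of their greedy bases. This is a metric, and $|r_M(X)-r_N(X)| \le d(M,N)$ for every set $X$. We call $M$ \emph{$\nu$-round} if $E(M)$ is not the union of two sets of rank at most $r(M)-\nu$. The $1$-round matroids are the \emph{round} matroids, those that are vertically $k$-connected for all $k$. Our main result is the following:

\begin{theorem}\label{main}
Let $s \ge 2$ and $\nu \ge 1$ be integers. There are integers $n$ and $k$ such that, if $M$ is a $\nu$-round matroid with a rank-$n$ projective geometry minor, then either
\begin{enumerate}
\item $M$ has a $U_{s,2s}$-minor, or
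\item\label{m2} there is a prime power $q < 2s$ and a $\GF(q)$-representable matroid $N$ with $d(M,N) \le k$.
\end{enumerate}
\end{theorem}

Outcome (\ref{m2}) in turn excludes some uniform minor (see Section~\ref{defects}), so this is a qualitative characterization. It is a form of the representable case of a conjecture of Geelen, Gerards and Whittle [\ref{ggw}], formulated as follows in [\ref{spanning}, Conjecture 1.7]:

\begin{conjecture}\label{structure}
For each $s \ge 4$ there is an integer $k$ such that every vertically $k$-connected matroid with no $U_{s,2s}$-minor can be transformed by at most $k$ elementary lifts and projections into either
\begin{enumerate}
\item a frame matroid or the dual of one, or
\item\label{c2} a matroid representable over a field over which $U_{s,2s}$ is not.
\end{enumerate}
\end{conjecture}

The closest earlier result is due to Geelen and Nelson [\ref{spanning}], who proved that a matroid with no $U_{s,2s}$-minor is within a bounded number of lifts and projections of a representable matroid if it has a projective geometry as a \emph{spanning restriction}. Such a matroid is round, and the geometry provides coordinates for all of it. In Theorem~\ref{main} the geometry is a minor of constant size, and $M$ may have linearly many elements and no short circuits, as a random rank-$r$ binary matroid with $10r$ elements does. In related work, Geelen and Kapadia [\ref{kapadia}] showed that a vertically $4$-connected matroid with a modular $\PG(2,q)$-restriction is $\GF(q)$-representable, and Ge [\ref{ge}] used a large projective geometry minor, in the absence of $U_{s,2s}$, to find a representable flat of prescribed rank.

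Theorem~\ref{main} falls short of the representable case of Conjecture~\ref{structure} in two ways. First, no fixed vertical connectivity implies $\nu$-roundness. Second, although $k$ elementary lifts and projections move a matroid a distance at most $k$, we do not know whether $M$ and $N$ can be joined by a bounded number of these operations. For dense matroids, both issues disappear on passing to a restriction. Write $\tau_a(M)$ for the least number of sets of rank at most $a$ whose union is $E(M)$.

\begin{theorem}\label{dense}
For all integers $a,b,m$ with $1 \le a < b$ and $m \ge 2$, and every real $\mu > 1$, there is a number $c$ with the following property. If $M$ has no $U_{a+1,b}$-minor and $\tau_a(M) \ge c\alpha\mu^{r(M)}$ for some $\alpha \ge 1$, then there is a prime power $q$ and a restriction $M'$ of $M$ such that
\begin{enumerate}
\item $M$ has a $\PG(m-1,q)$-minor,
\item $\tau_a(M') \ge \alpha\mu^{r(M')}$, and
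\item $M'$ is obtained from a $\GF(q)$-representable matroid by at most $a-1$ elementary lifts.
\end{enumerate}
\end{theorem}

Nelson [\ref{part2}], building on [\ref{part1}], proved the exponential part of Geelen's Growth Rate Conjecture [\ref{openprobs}] by showing, for integers $\mu$, that this density forces a $\PG(m-1,q)$-minor with $q > \mu$. Theorem~\ref{dense} strengthens that result, since its last condition gives $\tau_a(M') \le q^{r(M')}$. It shows that exponential density does not merely force representable minors: up to a constant factor, the density is carried by a restriction that is itself nearly representable.

To prove Theorem~\ref{main}, we fix a basis that displays the projective geometry, and consider the minors of bounded size displayed by the same basis. Each of these is close to an essentially unique representable matroid (Section~\ref{local}). The resulting small matrices can be glued, with errors of bounded rank, into one large matrix (Section~\ref{gluing}). Finally, roundness lets us move any substantial disagreement between $M$ and this matrix into one of the small minors (Sections~\ref{shortcuts} and~\ref{localizing}).

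\section{Preliminaries}

Our terminology follows Oxley [\ref{oxley}], except that we keep the elements of $X$ as loops in $M/X$. The \emph{codimension} of $X$ in $M$ is $r(M)-r_M(X)$, and $\sqcap_M(X,Y) = r_M(Y)-r_{M/X}(Y)$ is the local connectivity of $X$ and $Y$. Contraction preserves $\nu$-roundness.

A matroid $N$ on $E(M)$ is a \emph{projection} (or quotient) of $M$, and $M$ is a \emph{lift} of $N$, if $\cl_M(X) \subseteq \cl_N(X)$ for all $X$. In that case $M$ is obtained from $N$ by $r(M)-r(N)$ elementary lifts; see [\ref{oxley}, Section 7.3]. Projective geometries are over finite fields. If $q \ge 2s$, then $\PG(s-1,q)$ has a $U_{s,2s}$-restriction.

For $1 \le a < b$, let $\cU(a,b)$ consist of the matroids having no $U_{a+1,b}$-minor. We need four known results. The first is due to Geelen and Kabell [\ref{gkb}]; see also [\ref{part2}, Theorem 2.1].

\begin{theorem}\label{cover}
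Every $M \in \cU(a,b)$ with $r(M) > a$ has $\tau_a(M) \le \binom{b-1}{a}^{r(M)-a}$.
\end{theorem}

The second follows from [\ref{part2}, Lemma 3.3], and the third is from [\ref{part1}], in the form given in [\ref{part2}, Theorem 2.3].

\begin{lemma}\label{nearlyskew}
For each $M \in \cU(a,b)$ and $Y \subseteq E(M)$, some $X \subseteq E(M)$ satisfies $\sqcap_M(X,Y) \le a$ and $\tau_a(M|X) \ge \binom{b-1}{a}^{-r_M(Y)}\tau_a(M)$.
\end{lemma}

\begin{theorem}\label{findpg}
There is a positive function $f_{\ref{findpg}}(a,b,n,q)$ such that, for all integers $n,q \ge 1$, every $M \in \cU(a,b)$ of rank $r > 1$ with $\tau_a(M) \ge r^{f_{\ref{findpg}}(a,b,n,q)}q^{r}$ has a $\PG(n-1,q')$-minor for some $q' > q$.
\end{theorem}

The last is [\ref{spanning}, Theorem 1.1].

\begin{theorem}\label{spanningpg}
There is a function $f_{\ref{spanningpg}}(s,n)$ such that the following holds for $s,n \ge 2$. If $M$ has a $\PG(r(M)-1,q)$-restriction, no $U_{s,2s}$-minor, and no $\PG(n-1,q')$-minor with $q' > q$, then at most $f_{\ref{spanningpg}}(s,n)$ elementary lifts and projections transform $M$ into a $\GF(q)$-representable matroid.
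\end{theorem}

\section{Defects}\label{defects}

Let $M$ and $N$ be matroids on $E$, let $X \subseteq E$, and let $Y = (y_1,\dotsc,y_t)$ be a sequence of elements. A term $y_i$ is a \emph{defect of $Y$ over $X$} if $X \cup \{y_1,\dotsc,y_{i-1}\}$ spans $y_i$ in $N$ but not in $M$. Let $\delta(M,N)$ be the largest number of defects of any sequence over $\varnothing$. We use the first three parts of the next lemma without further reference.

\begin{lemma}\label{basic}
Let $M$ and $N$ be matroids on $E$, and let $X,Z \subseteq E$.
\begin{enumerate}
\item\label{b1} $\delta(M,N)-\delta(N,M) = r(M)-r(N)$ and $\delta(M,N)+\delta(N,M) = d(M,N)$.
\item\label{b2} $\delta(M|X,N|X)+\delta(M/X,N/X) \le \delta(M,N)$, and likewise for $d$.
\item\label{b3} $\delta(N,M) = 0$ if and only if $N$ is a projection of $M$; in this case $d(M,N) = r(M)-r(N)$.
\item\label{b4} If $Y$ has $h$ defects over $X$, then it has at least $h-\sqcap_{M/X}(Y,Z)$ defects over $X \cup Z$.
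\item\label{b5} There is an independent set $I$ of $N|X$ and a sequence $Y$ of at most $d(M,N)$ elements of $X$, such that $I \cup Y$ spans $N|X$ and $Y$ has at least $\delta(M|X,N|X)$ defects over $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
If an ordering of $E$ has greedy bases $G_M$ and $G_N$, then its defects over $\varnothing$ are the elements of $G_M-G_N$. This gives (\ref{b1}). Part (\ref{b2}) follows by concatenating sequences, and (\ref{b3}) is immediate. For (\ref{b4}), exactly $r_{M/X}(Y)$ terms of $Y$ are not spanned in $M$ by $X$ and their predecessors, and adding $Z$ to $X$ lowers this number by $\sqcap_{M/X}(Y,Z)$.

For (\ref{b5}), take an ordering of $X$ with the most defects, and let $G_M$ and $G_N$ be its greedy bases. Let $I = G_M \cap G_N$, and let $Y$ list their symmetric difference in order. If $y \in G_M-G_N$, then $I$ and the earlier terms of $Y$ span $y$ in $N$, but they all lie in $\cl_M(G_M-\{y\})$. So $y$ is a defect.
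\end{proof}

In particular, $d$ does not increase under common minors, and it bounds the difference of the rank functions. Suppose that $d(M,N) \le k$ with $N$ representable over $\GF(q)$. A $U_{k+2,m}$-minor of $M$ is then within distance $k$ of a $\GF(q)$-representable matroid of rank at most $2k+2$ whose rank-one sets have at most $k+1$ elements. Hence $m \le (k+1)q^{2k+2}$, which is the converse mentioned after Theorem~\ref{main}.

\section{Shortcuts}\label{shortcuts}

We now prove a Ramsey-type lemma about vectors over $\bF = \GF(q)$. To avoid naming many constants, in this section and in the proof of Lemma~\ref{pump} we work with an infinite sequence of instances and suppress the index. A quantity is \emph{bounded} if it is bounded along the sequence, and \emph{large} if it tends to infinity. We pass to subsequences freely, and conclusions are asserted for a subsequence. The integers $q$, $\nu$ and $L \ge 2$ are fixed.

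Let $V$ be a vector space over $\bF$, let $R \subseteq V$ be a large independent set, and let $V_0$ be a complement of $\spn{R}$ of bounded dimension. For $v \in V$ and $b \in R$, let $v_b$ be the coefficient of $b$ in $v$. For $T \subseteq R$ let $\Sigma_T(v) = \sum_{b \in T}v_b$.

A set $P \subseteq V$ is a \emph{shortcut for $R$}, with \emph{base} $p \in P$ and \emph{reserve} $R' \subseteq R$, if $R'$ is large, the vectors $f-p$ for $f \in P$ all lie in $\spn{R-R'}$, and these vectors together with $R-R'$ contain a circuit of size at least $L$. Any large subset of a reserve is a reserve. To \emph{shrink} $R$ is to replace it by a large subset $R_1$, and $V$ by $V/\spn{R-R_1}$. A shortcut found after shrinking lifts to one for the original $R$ with the same reserve.

The use of roundness and Ramsey's theorem to find a clique in the next proof follows an idea from [\ref{gkb}].

\begin{lemma}\label{ramsey}
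Let $E \subseteq V$.
\begin{enumerate}
\item\label{r1} If $\spn{E}$ has bounded codimension, then either $E$ contains a shortcut or, after shrinking $R$, there exist $u \in V$ and $\lambda \ne 0$ with $u+\lambda b \in E$ for all $b \in R$.
\item\label{r2} If no two subspaces of codimension at least $\nu$ cover $E$, then $E$ contains a shortcut $P$, with reserve $R'$, such that $\Sigma_T$ is constant and nonzero on $P$ for some $T \subseteq R-R'$ of size divisible by $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z$ be a maximal subset of $E$ whose members pairwise differ in at least $L$ of the coordinates in $R$.

\emph{Case 1:} $Z$ is large.

Choose $q(2q+1)$ members of $Z$ with the same component in $V_0$, and a large set $R_1 \subseteq R$ on which each of them is constant. Some $2q+1$ of them take the same value $\gamma$ on $R_1$, and $2q$ of these are not equal to $\gamma$ on all of $R$. For each such $f$ and a uniformly random $T_0 \subseteq R-R_1$, the sum $\sum_{b \in T_0}(f_b-\gamma)$ is nonzero with probability at least $\frac12$. Fix $T_0$ so that at least $q$ of the sums are nonzero. Two vectors $f$ and $p$ then have the same nonzero sum. Add fewer than $q$ elements of $R_1$ to $T_0$ to obtain a set $T$ of size divisible by $q$. Now $\Sigma_T(f) = \Sigma_T(p) \ne 0$, and $f-p$ forms a circuit with its support. So $\{f,p\}$ is a shortcut with reserve $R_1-T$, and both parts hold.

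\emph{Case 2:} $Z$ is bounded.

The space $W = V_0+\spn{Z}$ has bounded dimension. Write each $f \in E$ as $w^f+x^f$, where $w^f \in W$ and $x^f \in \spn{R}$ has support of size less than $L$. Shrink $R$ so that every vector in $W$ is constant on $R$.

For (\ref{r1}), the supports of the $x^f$ cover all but a bounded subset of $R$. For each covered $b$, choose $f(b) \in E$ with $x^{f(b)}_b \ne 0$. A large digraph of bounded out-degree has a large stable set, so after shrinking $R$ the support of each $x^{f(b)}$ is $\{b\}$. Shrinking again, we can make $w^{f(b)}$ and $x^{f(b)}_b$ independent of $b$, as required.

For (\ref{r2}), join two elements of $R$ if both lie in the support of some $x^f$. If there were no edge between two disjoint sets $R_1,R_2$ of size $\dim W+\nu$, then the subspaces $W+\spn{R-R_1}$ and $W+\spn{R-R_2}$ would cover $E$, contrary to the hypothesis. By Ramsey's theorem we can therefore shrink $R$ to a clique. Order $R$, and for $b < b'$ choose $f(b,b')$ giving the edge $bb'$. Colour each triple by recording which of its members lie in the support of the vector $x^f$ chosen for the other two. Since supports are bounded, on a large homogeneous set none do. After one more application of Ramsey's theorem, we may thus assume that
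\[f(b,b') = w+\lambda b+\lambda'b' \qquad (b < b'),\]
where $w \in W$ and $\lambda,\lambda' \ne 0$ are fixed.

Let $T$ consist of the first $qL$ elements of $R$, and $T'$ of the next $qL$. Let $P = \{f(b,b') : b \in T,\ b' \in T'\}$, and let $p = f(b_0,b_0') \in P$. Then $\Sigma_T$ equals $\lambda$ on $P$. Modulo $b_0$ and $b_0'$, the vectors $f(b,b')-p$ with $b \ne b_0$ and $b' \ne b_0'$ represent $M(K_{qL-1,qL-1})$, which has a circuit of size at least $L$. So $P$ is a shortcut with reserve $R-T-T'$.
\end{proof}

\section{Localizing Defects}\label{localizing}

The next lemma moves a collection of defects into a set of arbitrarily large codimension without losing any of them. In this section codimension is measured in $N$, and $\delta(X)$ means $\delta(M|X,N|X)$.

\begin{lemma}\label{pump}
There is a function $f_{\ref{pump}}(q,\nu,K,h,m)$ such that the following holds. Let $N$ be a $\nu$-round $\GF(q)$-representable matroid of rank at least $f_{\ref{pump}}(q,\nu,K,h,m)$, and let $d(M,N) \le K$. If some set $X$ of codimension at least $h(\nu+4K)$ has $\delta(X) \ge h$, then so does some set of codimension at least $m$.
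\end{lemma}
\begin{proof}
We use induction on $h$; when $h = 0$ the empty set will do. Let $h \ge 1$, and suppose that there is a sequence of counterexamples with $r(N)$ large. Regard the elements of $N$ as vectors spanning a space $V$, and set $L = q^K(m+K+2)+1$.

By Lemma~\ref{basic}(\ref{b5}), some sequence $Y$ of at most $K$ elements has at least $h$ defects over an independent set of $N$ of codimension $c \ge h(\nu+4K)$. As we have a counterexample, $c < m+K$. Call an independent set $I$ of $N$ a \emph{witness} if it has codimension $c$ and $Y$ has at least $h$ defects over $I$. Write $W_I = \spn{I} \cap \spn{Y}$, so that $\dim W_I \le K$.

\begin{claim}\label{move}
Let $I$ be a witness, let $R \subseteq I$ be large, and let $z \notin \cl_M(I \cup Y)$. If $X \subseteq \cl_N((I-R) \cup \{z\})$ and $W_I \subseteq \spn{X \cup R}$, then $Y$ has at least $h$ defects over $X \cup R$.
\end{claim}
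\begin{proof}[Proof of claim:]
By the choice of $z$, each defect of $Y$ over $I$ is a defect over $I \cup \{z\}$. Suppose that some $e \in X$ is not in $\cl_M(I \cup \{z\})$, and let $C = (I-R) \cup \{z,e\}$. Then $\delta(C) \ge 1$, and by Lemma~\ref{basic}(\ref{b4}) the sequence $Y$ has at least $h-1$ defects over $C \cup R$. The matroid $N/C$ has large rank, and $R \cup Y$ has codimension at least $c-K-1 \ge (h-1)(\nu+4K)$ in it. By induction, some set $X'$ of codimension at least $m$ in $N/C$ has $\delta((M/C)|X',(N/C)|X') \ge h-1$. Then $\delta(C \cup X') \ge h$, a contradiction.

Therefore $X \cup R \subseteq \cl_M(I \cup \{z\})$. So no defect of $Y$ over $I$ is spanned in $M$ by $X \cup R$ and its predecessors. Each is spanned by this set in $N$, because $W_I \subseteq \spn{X \cup R}$.
\end{proof}

\begin{claim}\label{noshort}
If $I$ is a witness and $P \subseteq E(N)$ is a shortcut for $I$ with base $p \notin \spn{I}$, then $p \in \cl_M(I \cup Y)$.
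\end{claim}
\begin{proof}[Proof of claim:]
Suppose not, and let $R$ be the reserve. The set $(I-R) \cup P$ has rank $|I-R|+1$ in $N$. It contains a circuit of $N/p$ of size at least $L$, and hence such a circuit $D$ of $N$. Let $e \in D$, and extend $D-\{e\}$ to a basis $X_0$ of $(I-R) \cup P$ in $N$.

Let $w^1,\dotsc,w^K$ span the projection of $W_I$ to $\spn{I-R}$ along $\spn{R}$. Take coordinates with respect to $X_0$. There is a set $D' \subseteq D-\{e\}$ of size at least $(L-1)/q^K = m+K+2$ on which each ratio $w^i_b/e_b$ is independent of $b$. Thus $X = (X_0-D') \cup \{e\}$ spans every $w^i$. By \ref{move} with $z = p$, we have $\delta(X \cup R \cup Y) \ge h$. But this set has at most $|I|+2+K-|D'| \le r(N)-m$ elements, a contradiction.
\end{proof}

A given witness may well have all of its shortcuts inside $\cl_M(I \cup Y)$. We get around this by changing the witness.

\begin{claim}\label{twist}
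For each $j \le 2K+1$ there is a witness $I$ having shortcuts $P_1,\dotsc,P_j \subseteq E(N)$, with a common reserve $R$, whose bases $p_1,\dotsc,p_j$ are linearly independent modulo $\spn{I}$.
\end{claim}
\begin{proof}[Proof of claim:]
For $j = 0$ take any witness, with $R = I$. Suppose that the claim holds for some $j \le 2K$. Let $H = \spn{I \cup \{p_1,\dotsc,p_j\}}$ and $F = H+\spn{\cl_M(I \cup Y)}$. Since
\begin{equation}\label{flatrank}
r_N(\cl_M(I \cup Y)) \le r_M(I \cup Y)+K \le |I|+2K,
\end{equation}
the space $F$ has codimension at least $c-4K \ge \nu$. By roundness, the set of elements outside $F$ has codimension less than $\nu$. Apply Lemma~\ref{ramsey}(\ref{r1}) to this set in $V/\spn{I-R}$. If it contains a shortcut, then that shortcut will serve as $P_{j+1}$. Otherwise, after replacing $R$ by a large subset, we have $u \notin F$, a scalar $\lambda \ne 0$, and elements $e^b \notin F$ with
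\[e^b \equiv u+\lambda b \pmod{\spn{I-R}} \qquad (b \in R).\]
We may also assume that every vector in $W_I$ is constant on $R$. Take coordinates with respect to $I$ and a complement of $\spn{I}$ that contains $u,p_1,\dotsc,p_j$.

Lemma~\ref{ramsey}(\ref{r2}), applied to $E(N)$ in $V/\spn{I-R}$, gives a shortcut $P$ with base $p$ and reserve $R'$, and a nonempty set $T \subseteq R-R'$. If $p \notin H$, take $P_{j+1} = P$. Suppose that $p \in H$, and let
\[I' = (I-T) \cup \{e^b : b \in T\}, \qquad \varphi(v) = v+\lambda^{-1}\Sigma_T(v)u.\]
As $\Sigma_T(u) = 0$, the map $\varphi$ is an automorphism of $V$. It fixes the elements of $I-T$, the $p_i$, and the vectors $f-p$ for $f \in P$. It fixes $W_I$ pointwise, since $q$ divides $|T|$. Modulo $\spn{I-R}$ it sends each $b \in T$ to $\lambda^{-1}e^b$.

Hence $I'$ is independent in $N$ and $\spn{I'} = \varphi\spn{I} \supseteq W_I$. By \ref{move}, applied to $R'$ with $X = I'-R'$ and $z = e^b$ for some $b \in T$, the set $I'$ is a witness. Each $P_i$ is a shortcut for $I'$ with reserve $R'$, because $I-R \subseteq I'-R'$. So is $P$, as we see by applying $\varphi$ in $V/\spn{I-R}$. Finally, $\varphi^{-1}(p) = p-\lambda^{-1}\Sigma_T(p)u \notin H$. Thus $p_1,\dotsc,p_j,p$ are independent modulo $\spn{I'}$.
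\end{proof}

Take $j = 2K+1$ in \ref{twist}. By \ref{noshort}, all the $p_i$ lie in $\cl_M(I \cup Y)$, which contradicts (\ref{flatrank}).
\end{proof}

Given a basis $B$ of $M$ and a set $S \subseteq E(M)$, write $M[S]$ for the minor $(M/(B-S))|S$. We can now show that all but one of the defects of a pair of matroids can be seen in such a minor of bounded size, whichever basis is used.

\begin{theorem}\label{localize}
There is a function $f_{\ref{localize}}(q,\nu,h)$ such that the following holds. Let $B$ be a common basis of a $\nu$-round matroid $M$ and a $\GF(q)$-representable matroid $N$. If $\delta(M[S],N[S]) < h$ whenever $|S| \le f_{\ref{localize}}(q,\nu,h)$, then $\delta(M,N) \le h$.
\end{theorem}
\begin{proof}
Let $K = 2h+2$ and $m = h(\nu+5K)$. Let $r_0$ exceed both $q^K(m+K)+K$ and $f_{\ref{pump}}(q,\nu+K,K,h,m+K+1)$. Set $f_{\ref{localize}}(q,\nu,h) = 3r_0$.

Suppose that $\delta(M,N) > h$. Contracting an element lowers $\delta$ by at most one, by Lemma~\ref{basic}(\ref{b4}). So, after contracting and discarding some elements of $B$, we may assume that $\delta(M,N) = h+1$. Then $d(M,N) = K$, and $N$ is $(\nu+K)$-round.

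If $J \subseteq B$ and $\delta(M/J,N/J) \ge h$, then $r(N/J) > r_0$. Indeed, otherwise we could take $S$ to be the union of $B-J$ and a suitable pair of greedy bases. In particular $r(N) > r_0$.

Let $I$ and $Y$ be given by Lemma~\ref{basic}(\ref{b5}) for $X = E(M)$, so $|I| \ge q^K(m+K)$. In a representation of $N$, there is a set $I_1 \subseteq I$ of size $m+K$ on which every vector of $\spn{I} \cap \spn{Y}$ is constant. Then $r_{N/(I-I_1)}(Y) \le r_{N/I}(Y)+1$, so $Y$ has at least $h$ defects over $I-I_1$. The set $(I-I_1) \cup Y$ has codimension at least $m$.

We can therefore choose a maximal $J \subseteq B$ for which some set $X$ has $\delta(X) \ge h$ and codimension at least $m$, both with respect to $M/J$ and $N/J$. Since $r(N/J) > r_0$, Lemma~\ref{pump} lets us take $X$ of codimension at least $m+K+1$. Then $X$ does not span $M/J$, so some $b \in B-J$ lies outside $\cl_{M/J}(X)$. By Lemma~\ref{basic}(\ref{b4}), the set $J \cup \{b\}$ contradicts the choice of $J$.
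\end{proof}

\section{Gluing Matrices}\label{gluing}

In this section we assemble small matrices that agree up to bounded rank into a single matrix. The results are similar in spirit to those on almost invariant subspaces in [\ref{kp}], which we do not use.

Fix $\bF = \GF(q)$ and finite sets $B \subseteq E$. A \emph{matrix on $S$}, or with \emph{domain} $S \subseteq E$, is a matrix $A$ over $\bF$ with rows $S \cap B$ and columns $S-B$. We write $A[S']$ for its submatrix on $S' \subseteq S$, and say that $A$ \emph{extends} $A[S']$. Let $M(A)$ be the matroid on $S$ represented by $[I\,|\,A]$. Note that $M(A)[S'] = M(A[S'])$. Also $d(M(A),M(A')) \le 2\rank(A-A')$, since the intersection of the two row spaces represents a common projection.

A \emph{system} is a set $\cA$ of such matrices that is closed under taking submatrices. It has \emph{order $t$} if every set of at most $t$ elements is the domain of a member. For $A \in \cA$, let $\cA_A$ be the system of all submatrices of members of $\cA$ that extend $A$. Whenever we require an order to be sufficiently large, the threshold is independent of $E$ and $B$.

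\begin{lemma}\label{extend}
Let $t,t' \ge 0$. If $\cA$ has sufficiently large order, then the members $A$ on sets of size at most $t$ for which $\cA_A$ has order $t'$ form a system of order $t$.
\end{lemma}
\begin{proof}
These members are closed under taking submatrices. Let $|S| \le t$, and suppose that for each $A \in \cA$ on $S$ there is a set $S_A$ of size at most $t'$ that is not a domain in $\cA_A$. Then $\cA$ has no member on $S \cup \bigcup_A S_A$, a set of size at most $t+q^{t^2}t'$.
\end{proof}

A \emph{pair} from two systems consists of a member of each, with the same domain. A property of pairs is \emph{hereditary} if it is preserved by passing to a subset of the domain.

\begin{lemma}\label{pigeon}
Let $t,j \ge 1$. If $\cA$ and $\cA'$ have sufficiently large order, and every pair from them has one of $j$ given hereditary properties, then they have subsystems of order $t$ all of whose pairs have the same one of these properties.
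\end{lemma}
\begin{proof}
We use induction on $j$, the case $j = 1$ being trivial. Apply Lemma~\ref{extend} to both systems, with $t'$ large enough for $j-1$. We may assume that some pair $(A,A')$ from the resulting subsystems lacks the last property. Every pair from $\cA_A$ and $\cA'_{A'}$ has a common extension with $(A,A')$, and so has one of the other properties. Now apply the inductive hypothesis.
\end{proof}

From now on $D$ and $D'$ denote nonsingular diagonal matrices. We first allow only the columns to be scaled. The rows and columns play symmetric roles in the definitions above, so the transpose of this lemma also holds.

\begin{lemma}\label{onesided}
Let $k \ge 0$ and $t \ge 1$. Let $\cA$ be a system of sufficiently large order in which any two members $A,A^*$ with the same domain satisfy $\rank(A-A^*D) \le k$ for some $D$. Then there is a matrix $\wh{A}$ on $E$ such that every $A \in \cA$ on a set $S$ of size at most $t$ satisfies $\rank(A-\wh{A}[S]D) \le 3k$ for some $D$.
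\end{lemma}
\begin{proof}
Write $A_f$ and $A_Y$ for the columns of $A$ indexed by $f$ and by $Y$. Vectors in $\bF^B$ are restricted to the available rows without comment. Let $Y^* \subseteq Y \subseteq E-B$, and let $\Lambda$ be a subspace of $\bF^B$. Two subsystems $\cB,\cB^*$ of $\cA$ are \emph{governed} by $(Y,Y^*,\Lambda)$ if, for each column $f$, every pair $(A,A^*)$ from them whose domain contains $Y \cup \{f\}$ satisfies
\begin{equation}\label{govern}
A_f = \lambda(A^*_f+A^*_{Y^*}\theta)+A_Y\eta+w
\end{equation}
for some $\lambda \ne 0$, $\theta \in \bF^{Y^*}$, $\eta \in \bF^Y$ and $w \in \Lambda$.

\begin{claim}
There are subsystems of any prescribed order that are governed by $(Y,Y,\{0\})$ for some $Y$ with $|Y| \le k$.
\end{claim}
\begin{proof}[Proof of claim:]
Start with $\cB = \cB^* = \cA$ and $Y = \varnothing$, and apply Lemma~\ref{extend} to both systems. If the resulting subsystems are not governed by $(Y,Y,\{0\})$, then (\ref{govern}) has no solution for one of their pairs $(A,A^*)$ and some $f$. Nor does it have one for any extension of that pair. Replace $\cB$ and $\cB^*$ by $\cB_A$ and $\cB^*_{A^*}$, add $f$ to $Y$, and repeat. If this happened $k+1$ times, then for a pair $(A,A^*)$ extending all the chosen pairs, the columns of $A-A^*D$ in $Y$ would be independent for every $D$. This is impossible.
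\end{proof}

Now let $\cB$ and $\cB^*$ be subsystems of sufficiently large order governed by $(Y,Y^*,\Lambda)$, where $|Y| \le k$ and $|Y^*|+\dim\Lambda \le k$. We show by induction on $|Y^*|$ that there is a matrix $\wh{A}$ such that, for each $S$ with $|S| \le t$, some $A \in \cB$ on $S$ has $\rank(A-\wh{A}[S]D) \le 2k$ for some $D$. This implies the lemma.

Let $t_1 \ge t+k$ be an order that suffices for smaller values of $|Y^*|$. Suppose that there is a subsystem of $\cB^*$ of order $t_1$, a nonzero $\theta$, and a vector $v \in \bF^B$, such that $A^*_{Y^*}\theta = v$ for all its members whose domain contains $Y$. Then we can pass to this subsystem, remove an element of the support of $\theta$ from $Y^*$, add $v$ to $\Lambda$, and use induction. So we assume that there is no such subsystem.

\begin{claim}\label{fixed}
Let $f \in E-B$. Any subsystems of $\cB$ and $\cB^*$ of sufficiently large order contain subsystems of any prescribed order in which every member extends to a member whose domain contains $Y \cup \{f\}$, and all such members satisfy
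\[A_f = \lambda v+A_Y\eta+w \qquad\text{and}\qquad A^*_f+A^*_{Y^*}\theta = v\]
respectively, for fixed $\lambda \ne 0$, $\theta$, $\eta$, $w \in \Lambda$ and $v \in \bF^B$.
\end{claim}
\begin{proof}[Proof of claim:]
For each of the at most $q^{2k+1}$ choices of $(\lambda,\theta,\eta,w)$, it is a hereditary property of pairs that (\ref{govern}) holds if the domain contains $Y \cup \{f\}$. By Lemma~\ref{pigeon} we can make one choice work for all pairs. Given $b \in B$, any members of the two subsystems on $Y \cup \{f,b\}$ form a pair. So the $b$-entry of $A^*_f+A^*_{Y^*}\theta$ is the same for all $A^*$; call it $v_b$. Both equations follow. Discarding the members that do not extend as required lowers the order by at most $k+1$.
\end{proof}

Let $t_2$ be an order from which \ref{fixed} yields order $t_1$. For each column $f$, apply \ref{fixed} to $\cB$ and $\cB^*$ to obtain a subsystem $\cB^{*f}$ of $\cB^*$, of order $t_2$, on which $A^*_f+A^*_{Y^*}\theta^f = v^f$. Let $\wh{A}$ have columns $v^f$.

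Let $|S| \le t$. By Lemma~\ref{extend} there is some $A \in \cB$ on $S \cup Y$ for which $\cB_A$ has order $t_2$. For $f \in S-B$, apply \ref{fixed} to $\cB_A$ and $\cB^{*f}$ to obtain subsystems of order $t_1$. On the second we have $A^*_{Y^*}(\theta-\theta^f) = v-v^f$, so our assumption gives $\theta = \theta^f$ and $v = v^f$. The first has a member on $S \cup Y$, which must be $A$. Thus $A_f-\lambda v^f$ lies in the span of $\Lambda$ and the columns of $A_Y$. This space has dimension at most $2k$ and does not depend on $f$, as required.
\end{proof}

When both rows and columns can be scaled, we use roundness to pin down the row scalars.

\begin{lemma}\label{glue}
There is a function $f_{\ref{glue}}(k,\nu)$ such that the following holds for every $t$. Let $M$ be a $\nu$-round matroid on $E$ with basis $B$, and let $\cA$ be a system of sufficiently large order such that
\begin{enumerate}
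\item\label{g1} $d(M[S],M(A)) \le k$ for each $A \in \cA$ with domain $S$, and
\item\label{g2} any $A,A' \in \cA$ with the same domain satisfy $\rank(A-D\sigma(A')D') \le k$ for some $D$, $D'$ and automorphism $\sigma$ of $\bF$.
\end{enumerate}
Then there is a matrix $\wh{A}$ on $E$ with $d(M[S],M(\wh{A})[S]) \le f_{\ref{glue}}(k,\nu)$ whenever $|S| \le t$.
\end{lemma}
\begin{proof}
Let $c = 21k+2\nu$ and set $f_{\ref{glue}}(k,\nu) = k+6(45k+c)$. If $|B| < c$ then any $\wh{A}$ will do, so we may choose $B_1 \subseteq B$ of size $21k+\nu$. Say that $A$ and $A'$ are \emph{$j$-close via $(D,D')$} if $\rank(A-DA'D') \le j$. We construct systems $\cA_1,\dotsc,\cA_4$ of rescalings of members of $\cA$. Each satisfies (\ref{g1}), and each has order as large as we wish if the previous one has sufficiently large order.

Apply Lemma~\ref{pigeon} to two copies of $\cA$, so as to fix $\sigma$ and the entries of $D$ on $B_1$ in (\ref{g2}). Compare two members of the first subsystem with a single member of the second. This gives a system $\cA_1$ in which any two members with the same domain are $2k$-close via some $(D,D')$ with $D = 1$ on $B_1$.

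Apply Lemma~\ref{onesided} to the members of $\cA_1$ on subsets of $B_1 \cup (E-B)$, to obtain a matrix $\wh{A}_1$ on this set. Consider the column rescalings of members of $\cA_1$ whose domain contains $B_1$, and keep those whose rows in $B_1$ differ from $\wh{A}_1$ by a matrix of rank at most $6k$. Let $\cA_2$ consist of their submatrices.

Take two members of $\cA_2$ with the same domain, extend them to include $B_1$, and let them be $2k$-close via $(D,D')$ with $D = 1$ on $B_1$. On their columns, $\wh{A}_1(I-D')$ has rank at most $14k$. So the columns of $\wh{A}_1$ on which $D' \ne 1$ lie in a subspace $Q$ of $\bF^{B_1}$ of dimension at most $14k$. Use Lemma~\ref{pigeon} as before to fix $Q$, and let $E_1$ index the columns of $\wh{A}_1$ outside $Q$. We obtain a subsystem $\cA_3$ of $\cA_2$ in which any two members with the same domain are $4k$-close via some $(D,D')$ with $D' = 1$ on $E_1$.

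\begin{claim}\label{nearlyspans}
$E_1$ has codimension at most $c$ in $M$.
\end{claim}
\begin{proof}[Proof of claim:]
Let $E_0 = E-B-E_1$, and let $S_0$ be a basis of $E_0$ in $M/(B-B_1)$. A member of $\cA_3$ on $B_1 \cup S_0$ has rank at most $14k+6k$, so $|S_0| \le 21k$ by (\ref{g1}). Hence $E_0 \cup (B-B_1)$ has codimension at least $\nu$. By roundness, its complement $E_1 \cup B_1$ has codimension less than $\nu$.
\end{proof}

Apply the transpose of Lemma~\ref{onesided} to the members of $\cA_3$ on subsets of $B \cup E_1$, to obtain a matrix $\wh{A}_2$ on $B \cup E_1$. Let $\cA_4$ consist of the row rescalings of members of $\cA_3$ whose columns in $E_1$ differ from $\wh{A}_2$ by a matrix of rank at most $12k$.

Given $S$, let $S_1$ be a basis of $E_1$ in $M/(B-S)$. By \ref{nearlyspans}, we have $|S \cap B|-c \le |S_1| \le |S|$. Let $A,A' \in \cA_4$ have domain $S \cup S_1$. They are $4k$-close via some $(D,D')$ with $D' = 1$ on $S_1$. The matrix $H = \wh{A}_2[(S \cap B) \cup S_1]$ therefore satisfies $\rank((I-D)H) \le 28k$. On the other hand, (\ref{g1}) gives $\rank H \ge |S \cap B|-c-13k$. So at most $41k+c$ diagonal entries of $D$ differ from $1$, and $\rank(A-A'D') \le 45k+c$.

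By Lemma~\ref{extend}, we can pass to a subsystem of $\cA_4$, of large order, in which each member on a set $S$ extends in $\cA_4$ to $S \cup S_1$. Lemma~\ref{onesided} applies to this subsystem with $45k+c$ in place of $k$, and by (\ref{g1}) the resulting matrix satisfies the lemma.
\end{proof}

\section{Local Representations}\label{local}

We now produce a system to which Lemma~\ref{glue} applies. For a subspace $W$ of $\bF^E$, let $M(W)$ be the matroid represented by a matrix with row space $W$. Let $W|S$ be the projection of $W$ to $\bF^S$, and let $W/X$ be the space of vectors in $W$ that vanish on $X$. These represent $M(W)|S$ and $M(W)/X$.

Two subspaces are \emph{equivalent} if they are related by a field automorphism and a scaling of coordinates. Let $\Delta(W_1,W_2)$ be the minimum of $\dim(W_1+W)-\dim(W_1 \cap W)$ over all $W$ equivalent to $W_2$. This satisfies the triangle inequality, and does not increase under projection to $\bF^S$. Approximate representations are essentially unique in the presence of a spanning geometry:

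\begin{lemma}\label{rigid}
If $M$ has a $\PG(r(M)-1,q)$-restriction, and $d(M,M(W_i)) \le k$ for $i \in \{1,2\}$, then $\Delta(W_1,W_2) \le 24k+4$.
\end{lemma}
\begin{proof}
Let $G$ be the ground set of the geometry, and let $N_i = M(W_i)$. Start with $X = \varnothing$. If $M/X$ and some $N_i/X$ differ on a set of at most three elements, add that set to $X$. If some element is not spanned by $G$ in some $N_i/X$, add it to $X$. Each step lowers one of the numbers $d(M/X,N_i/X)$, or the codimension of $G$ in some $N_i/X$, and raises none of them. Each of these four numbers is initially at most $k$, so the process stops with $|X| \le 12k$.

If two elements of $G$ are independent in $N_i/X$, then the line of $M|G$ through them is a $U_{2,q+1}$-restriction of $M/X$, and hence of $N_i/X$. Since $G$ spans $N_i/X$, it follows that $N_i/X$ occupies every point of the projective space in which it is represented. Moreover, $N_1/X$ and $N_2/X$ have the same circuits of size at most three. If their rank is at least three, then $W_1/X$ and $W_2/X$ are equivalent by the Fundamental Theorem of Projective Geometry. Otherwise both spaces have dimension at most two. As $W_i/X$ has codimension at most $12k$ in $W_i$, the lemma follows.
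\end{proof}

Fix $s,n_0 \ge 2$ and $\nu \ge 1$. Let $\cM = \cM(s,\nu,q,n_0)$ be the class of $\nu$-round matroids with no $U_{s,2s}$-minor and no $\PG(n_0-1,q')$-minor with $q' > q$. A basis $B$ of $M$ \emph{displays} $\PG(n-1,q)$ if, for some $n$-element set $B_0 \subseteq B$, the matroid $M/(B-B_0)$ has a $\PG(n-1,q)$-restriction containing $B_0$. Every matroid with a $\PG(n-1,q)$-minor has such a basis.

The next lemma places a small minor in the span of a projective geometry, at a cost that does not depend on its size. The second half of the proof adapts the arguments of [\ref{part2}, Lemmas 7.2 and 8.1].

\begin{lemma}\label{display}
For each $t$ there are integers $n$ and $t^+$ such that the following holds. If $B$ is a basis of $M \in \cM$ that displays $\PG(n-1,q)$, and $|S| \le t$, then there is a set $S^+ \supseteq S$ of size at most $t^+$ and a set $C \subseteq S^+$ such that
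\begin{enumerate}
\item $M[S^+]/C$ has a spanning restriction that is a projective geometry over $\GF(q)$, and
\item in $M[S^+]$, each of $C$ and $B' = (S^+-S) \cap B$ has local connectivity at most $s+\nu$ with $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $n_2 = \max(n_0,t+\nu)$ and $f = f_{\ref{findpg}}(s-1,2s,n_2,q-1)$. Choose $n_1$ so that
\[4^{-st}q^{n_1-s} > (n_1+t)^f(q-1)^{n_1+t}.\]
Set $n = t+4^{st}n_1$ and $t^+ = 2(n_1+t)+q^{n_2}$.

Let $B_0$ be as in the definition above. The dual of $M[S \cup B_0]$ has rank at most $t$ and no $U_{s,2s}$-minor. By Theorem~\ref{cover}, some $n_1$-element set $B' \subseteq B_0-S$ has rank less than $s$ in this dual. The same holds in the dual of $M[S \cup B']$. So $\sqcap_{M_1}(B',S) < s$, where $M_1 = M/(B-S-B')$.

The matroid $M_1$ has rank at most $n_1+t$. It has a $\PG(n_1-1,q)$-minor, so $\tau_{s-1}(M_1) \ge q^{n_1-s}$. By Lemma~\ref{nearlyskew}, there is a set $X$ with $\sqcap_{M_1}(X,S) < s$ and $\tau_{s-1}(M_1|X) \ge 4^{-st}q^{n_1-s}$. By Theorem~\ref{findpg}, there is an independent set $C \subseteq X$ and a set $G$ with $(M_1/C)|G \cong \PG(n_2-1,q')$ for some $q' \ge q$. Since $M \in \cM$, we have $q' = q$.

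While some element is spanned by neither $S$ nor $G$ in $M_1/C$, add it to $C$. This changes neither of the two restrictions. At the end, the closures of $S$ and $G$ cover $M_1/C$, and $S$ has codimension at least $n_2-t \ge \nu$. By roundness, $G$ has codimension less than $\nu$. So by adding fewer than $\nu$ further elements to $C$ we can make $G$ spanning without changing the geometry. Now $\sqcap_{M_1}(C,S) \le s+\nu$. Let $S^+ = S \cup B' \cup C \cup G$. No element of $C \cup G$ is a loop of $M_1$, so $(S^+-S) \cap B = B'$ and $M[S^+] = M_1|S^+$, giving the result.
\end{proof}

It is essential in the following lemma that $k$ is chosen before $t$.

\begin{lemma}\label{getsystem}
There is an integer $k = k(s,\nu,n_0)$ such that, for each $t$, there is an integer $n$ with the following property. If $B$ is a basis of $M \in \cM$ that displays $\PG(n-1,q)$, then some system of order $t$ satisfies conditions (\ref{g1}) and (\ref{g2}) of Lemma~\ref{glue}.
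\end{lemma}
\begin{proof}
Let $k_1 = f_{\ref{spanningpg}}(s,n_0)+2(s+\nu)$ and $k_2 = 4k_1$. Set $k = 36k_2+4(s+\nu+1)$. Call a matrix $A$ on $S$ a \emph{model} if $d(M[S],M(A)) \le k_2$. The models form a system.

We first show that this system has any prescribed order if $n$ is large enough. Given $S$, take $S^+$, $C$ and $B'$ from Lemma~\ref{display}. Both $(M[S^+]/C)|S$ and $M[S] = (M[S^+]/B')|S$ are projections of $M[S^+]|S$ that lower its rank by at most $s+\nu$. By Theorem~\ref{spanningpg}, some subspace $W$ of $\bF^S$ therefore has $d(M[S],M(W)) \le k_1$. In particular,
\[\dim W \le |S \cap B|+k_1 \qquad\text{and}\qquad \dim W|(S \cap B) \ge |S \cap B|-k_1.\]
Take a subspace of $W$ that projects isomorphically onto $W|(S \cap B)$, and enlarge it to a space that projects isomorphically onto $\bF^{S \cap B}$. The two steps change the dimension by at most $2k_1$ and $k_1$ respectively. The result is thus the row space of $[I\,|\,A]$ for a model $A$ on $S$.

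Now let $t^+$ be given by Lemma~\ref{display} for $t$. By Lemma~\ref{extend}, for large enough $n$ there is a system $\cA$ of order $t$, consisting of models on sets $S$ of size at most $t$, each of which extends to a model on $S^+$. It remains to check (\ref{g2}).

Let $A_1,A_2 \in \cA$ have domain $S$. Extend each $A_i$ to a model $A_i^+$ on $S^+$, and let $W_i$ be the row space of $[I\,|\,A_i^+]$. By Lemma~\ref{rigid}, we have $\Delta(W_1/C,W_2/C) \le 24k_2+4$. Local connectivities in $M(W_i)$ and in $M[S^+]$ differ by at most $3k_2$. So $(W_i/C)|S$ and $(W_i/B')|S$ both have codimension at most $s+\nu+3k_2$ in $W_i|S$. Hence
\[\Delta\bigl((W_1/B')|S,\ (W_2/B')|S\bigr) \le 24k_2+4+4(s+\nu+3k_2) = k.\]
These two spaces are the row spaces of $[I\,|\,A_1]$ and $[I\,|\,A_2]$. Every space equivalent to the second is the row space of some $[I\,|\,D\sigma(A_2)D']$, and its intersection with the first has codimension $\rank(A_1-D\sigma(A_2)D')$ in each. This gives (\ref{g2}).
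\end{proof}

\section{The Main Results}

We first combine the last three sections for a fixed field.

\begin{lemma}\label{fixedfield}
For all $s,n_0 \ge 2$ and $\nu \ge 1$, and each prime power $q$, there are integers $n$ and $k$ such that every matroid in $\cM(s,\nu,q,n_0)$ with a $\PG(n-1,q)$-minor is within distance $k$ of a $\GF(q)$-representable matroid.
\end{lemma}
\begin{proof}
Let $k_0$ be given by Lemma~\ref{getsystem}, let $h = f_{\ref{glue}}(k_0,\nu)+1$, and let $t = f_{\ref{localize}}(q,\nu,h)$. Choose $n$ so that Lemma~\ref{getsystem} gives a system whose order is large enough for Lemma~\ref{glue} with this $t$. Set $k = 2h$.

Given such a matroid $M$, take a basis $B$ that displays $\PG(n-1,q)$. Lemma~\ref{glue} gives a $\GF(q)$-representable matroid $N$, with basis $B$, such that $d(M[S],N[S]) < h$ whenever $|S| \le t$. By Theorem~\ref{localize} we have $\delta(M,N) \le h$. Since $r(M) = r(N)$, it follows that $d(M,N) \le 2h$.
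\end{proof}

The following is Theorem~\ref{main} in a slightly stronger form.

\begin{theorem}\label{mainrep}
For all $s,m \ge 2$ and $\nu \ge 1$ there are integers $n$ and $k$ such that the following holds. If $M$ is a $\nu$-round matroid with a rank-$n$ projective geometry minor and no $U_{s,2s}$-minor, then for some prime power $q < 2s$ the matroid $M$ has a $\PG(m-1,q)$-minor, and $d(M,N) \le k$ for some $\GF(q)$-representable matroid $N$.
\end{theorem}
\begin{proof}
Let $n_{2s} = \max(s,m)$. For $q = 2s-1,\dotsc,2$ in turn, choose $n_q \ge n_{q+1}$ so that, if $q$ is a prime power, then $n_q$ serves as $n$ in Lemma~\ref{fixedfield} with $n_0 = n_{q+1}$. Set $n = n_2$, and let $k$ be the largest of the corresponding distances.

The matroid $M$ has no $\PG(s-1,q')$-minor with $q' \ge 2s$. So there is a largest prime power $q < 2s$ for which $M$ has a $\PG(n_q-1,q)$-minor. Then $M \in \cM(s,\nu,q,n_{q+1})$, and Lemma~\ref{fixedfield} applies.
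\end{proof}

Finally, we derive Theorem~\ref{dense}. We repeatedly pass to a dense hyperplane, in the manner of [\ref{gk}].

\begin{proof}[Proof of Theorem~\ref{dense}]
Write $\tau(X)$ for $\tau_a(M|X)$; this function is monotone and subadditive. For a matroid $P$ on $E(M)$, let $w_P(X) = \tau(X)\mu^{-r_P(X)}$. By restricting $M$, we may assume that $E(M)$ maximizes $w_M$. A set $X$ of codimension $j$ then has $\tau(X) \le \mu^{-j}\tau_a(M)$. So $M$ is $\nu$-round, where $\nu$ is an integer with $\mu^\nu > 2$.

Let $n$ and $k$ be given by Theorem~\ref{mainrep} with $s = b$. If $c$ is large enough, then $M$ has a rank-$n$ projective geometry minor, by Theorem~\ref{findpg} with $q = 1$. So for some $q < 2b$ there is a $\PG(m-1,q)$-minor of $M$ and a $\GF(q)$-representable matroid $N$ with $d(M,N) \le k$. The functions $w_M$ and $w_N$ agree up to a factor $\mu^k$. Let
\[\epsilon = (1-\mu^{-1})/\max\bigl(2b,\tbinom{b-1}{a}\bigr).\]

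\begin{claim}\label{down}
If $X$ maximizes $w_N$ among its subsets, $r_N(X) \ge 2$, and $\delta(N|X,M|X) > 0$, then some $X' \subseteq X$ has $\tau(X') \ge \epsilon\tau(X)$ and $\delta(N|X',M|X') < \delta(N|X,M|X)$.
\end{claim}
\begin{proof}[Proof of claim:]
At most $q+1$ hyperplanes cover $N|X$, so some hyperplane $H$ has $\tau(H) \ge \epsilon\tau(X)$. We may assume that $\delta(N|H,M|H) > 0$. Then there is a hyperplane $F$ of $N|H$ and an element $y \in H-F$ with $y \in \cl_M(F)$. The set $X$ is covered by $H$ and at most $q$ other hyperplanes of $N|X$ containing $F$. Since $\tau(H) \le \mu^{-1}\tau(X)$, one of these others, say $X'$, has $\tau(X') \ge \epsilon\tau(X)$. It spans $y$ in $M$ but not in $N$, so it satisfies the claim.
\end{proof}

\begin{claim}\label{up}
If $X$ maximizes $w_M$ among its subsets, $r_N(X) \ge 1$, the matroid $N|X$ is a projection of $M|X$, and $r_M(X)-r_N(X) \ge a$, then some $X' \subseteq X$ has $\tau(X') \ge \epsilon\tau(X)$ and $r_M(X')-r_N(X') < r_M(X)-r_N(X)$.
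\end{claim}
\begin{proof}[Proof of claim:]
Let $I$ be a basis of $N|X$, let $e \in I$, and extend $I$ to a basis $I'$ of $M|X$. Obtain $F$ from $I'$ by removing $e$ and $a$ elements of $I'-I$. By Theorem~\ref{cover} applied to $(M|X)/F$, the set $X$ is covered by at most $\binom{b-1}{a}$ subsets that contain $F$ and do not span $M|X$. Those that also fail to span $N|X$ lie in $H = \cl_{N|X}(I-\{e\})$. This is a proper flat of $M|X$, so $\tau(H) \le \mu^{-1}\tau(X)$. One of the remaining subsets will therefore serve as $X'$.
\end{proof}

Starting from $E(M)$, apply \ref{down} at most $k$ times to reach a set $X$ for which $N|X$ is a projection of $M|X$. Then apply \ref{up} at most $k$ times to ensure that $r_M(X)-r_N(X) \le a-1$. Before each application we pass to a subset that maximizes $w_N$ or $w_M$, as appropriate; this does not increase the quantity being reduced. Every set that arises has $w_M(X) \ge (\epsilon/\mu)^{2k}c\alpha$. If $c$ is large enough, then this is at least $\alpha$, and by Theorem~\ref{cover} it also forces $r_N(X) \ge r_M(X)-k \ge 2$, as the claims require. The final set $X$ gives $M' = M|X$.
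\end{proof}

To see that $a-1$ cannot be reduced, let $G$ be a binary projective geometry of large rank, and let $M$ have rank function $\min(|X|,r_G(X)+a-1)$. Each rank-$(a+1)$ minor of $M$ has a binary projection of rank at least two, and so is covered by three hyperplanes. Hence $M \in \cU(a,3a+1)$. If $X$ is dense in the sense of Theorem~\ref{dense}, with $\mu < 2$ and $\alpha$ large, then $G|X$ has a cocircuit of large size $\ell$. Contracting a basis of the complementary hyperplane of $G|X$ gives a $U_{a,\ell}$-minor of $M|X$. But $U_{a,\ell}$ has no $\GF(q)$-representable projection of rank at least two when $\ell > (q+1)(a-1)$, so fewer than $a-1$ lifts do not suffice.

\section*{References}
\newcounter{refs}
\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{ge}
W. Ge,
Unavoidable flats in matroids excluding a uniform minor,
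arXiv:2610.41096 (2026).

\item\label{openprobs}
J. Geelen,
Some open problems on excluding a uniform matroid,
Adv. in Appl. Math. 41 (2008), 628--637.

\item\label{ggw}
J. Geelen, B. Gerards, G. Whittle,
The highly connected matroids in minor-closed classes,
Ann. Comb. 19 (2015), 107--123.

\item\label{gk}
J. Geelen, K. Kabell,
Projective geometries in dense matroids,
J. Combin. Theory Ser. B 99 (2009), 1--8.

\item\label{gkb}
J. Geelen, K. Kabell,
The Erd\H{o}s--P\'osa property for matroid circuits,
J. Combin. Theory Ser. B 99 (2009), 407--419.

\item\label{kapadia}
J. Geelen, R. Kapadia,
Representation of matroids with a modular plane,
preprint (2013).

\item\label{part1}
J. Geelen, P. Nelson,
Projective geometries in exponentially dense matroids. I,
J. Combin. Theory Ser. B 113 (2015); arXiv:1209.1496.

\item\label{spanning}
J. Geelen, P. Nelson,
The structure of matroids with a spanning clique or projective geometry,
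J. Combin. Theory Ser. B 127 (2017); arXiv:1602.05132.

\item\label{kp}
D. Kazhdan, A. Polishchuk,
Almost invariant subspaces and operators,
arXiv:2107.08085 (2021).

\item\label{part2}
P. Nelson,
Projective geometries in exponentially dense matroids. II,
J. Combin. Theory Ser. B 113 (2015); arXiv:1306.0244.

\item\label{oxley}
J. G. Oxley,
Matroid Theory, second edition,
Oxford University Press (2011).
\end{list}

\end{document}
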